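\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}

\title{The Ordered Variable Word theorem,\\ randomness and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\OVW}{\mathsf{OVW}}
\newcommand{\DCS}{\mathsf{DCS}}
\newcommand{\RAN}{2\mbox{-}\mathsf{RAN}}
\newcommand{\DNC}{2\mbox{-}\mathsf{DNC}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\uh}{{\upharpoonright}}
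\newcommand{\qv}{\mathrel{?\!\vdash}}

\begin{document}

\maketitle

\begin{abstract}
The Ordered Variable Word theorem ($\OVW$) of Carlson and Simpson finds, in any finite coloring of the words over a finite alphabet, a monochromatic tree generated by variable words. Its density version ($\DCS$), due to Dodos, Kanellopoulos and Tyros, finds such a tree in any set of positive upper density.

We exhibit a computable 2-coloring of the binary words such that no 2-random set computes a solution, and such that every computable finite coloring of pairs has an infinite homogeneous set computing no solution. Hence $\OVW$ is strictly stronger than its known lower bound, the existence of DNC functions over the jump, and it is not computably reducible to Ramsey's theorem for pairs. We then show that $\DCS$ admits cone avoidance, and that it is incomparable both with Ramsey's theorem for pairs and with weak K\"onig's lemma. In particular, $\DCS$ does not imply $\ACA_0$.
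\end{abstract}

\section{Introduction}

Many partition theorems have a \emph{density version}, in which the color class is replaced by an arbitrary set of positive density. Szemer\'edi's theorem is the density version of van der Waerden's theorem, and the Hales-Jewett theorem has one by Furstenberg and Katznelson~\cite{fk}. This article is about an infinitary tree partition theorem which has a density version, and about what measure says on the strength of both statements.

Our setting is reverse mathematics, for which we refer to Simpson~\cite{simpson}. All our separations are witnessed by $\omega$-models or by computable instances. We write $\RT^2_k$ for Ramsey's theorem for pairs and $k$ colors, and $\RT^2$ for $\forall k\, \RT^2_k$. The statement $\RAN$ says that for every set~$Z$ there is a Martin-L\"of random set relative to~$Z'$. The statement $\DNC$ says that for every~$Z$ there is a diagonally non-computable (DNC) function relative to~$Z'$.

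\subsection{Ordered Variable Word theorem}

Let $A$ be a finite alphabet with at least two letters. A \emph{left variable word} is a word $w$ over $A \sqcup \{\star\}$ beginning with~$\star$. For $a \in A$, the word $w[a]$ is obtained by writing $a$ in place of each~$\star$. A \emph{Carlson-Simpson tree} is a set of the form
$$
\{ c\, w_0[a_0] \cdots w_{n-1}[a_{n-1}] : n \in \NN,\ a_0, \dots, a_{n-1} \in A \},
$$
where $c$ is a word over~$A$ and $w_0, w_1, \dots$ are left variable words.

\begin{theorem}[Carlson-Simpson~\cite{cs}]
Every finite coloring of $A^{<\omega}$ is constant on some Carlson-Simpson tree.
\end{theorem}

This statement is denoted by $\OVW$, and the sequence $c, w_0, w_1, \dots$ is called a \emph{solution}. The study of its strength goes back to Friedman and Simpson~\cite{fs} and to Miller and Solomon~\cite{ms}.

Much is now known about upper bounds. The theorem is provable in $\ACA_0$~\cite{almp}. Le Hou\'erou and Levy Patey~\cite{hp} showed that it is $\forall\Pi^0_4$-conservative over $\RCA_0 + \BSig_2$, hence strictly weaker than~$\ACA_0$, and Patey~\cite{patey} improved this to $\Pi^1_1$-conservation. Liu and Patey~\cite{lp} proved that computable instances have low${}_2$ solutions, and that $\OVW$ does not imply~$\RT^2_2$, even in $\omega$-models.

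Less is known about lower bounds. Miller and Solomon~\cite{ms} found a computable instance without $\Delta^0_2$ solutions, and Erhard~\cite{erhard} showed that $\OVW$ does not follow from the stable version of $\RT^2_2$. Liu, Monin and Patey~\cite{lmp} found a computable instance all of whose solutions compute a DNC function relative to~$\emptyset'$. These results leave room for $\OVW$ to coincide with $\DNC$ on $\omega$-models, in which case almost every oracle would solve its computable instances. Our first theorem rules this out.

\begin{theorem}\label{thm:lower}
There is a computable coloring $f : 2^{<\omega} \to 2$ such that:
\begin{itemize}
\item[(1)] no 2-random set computes a solution to~$f$;
\item[(2)] some $\omega$-model of $\WKL_0 + \RAN$ contains no solution to~$f$;
\item[(3)] for every $k$, every computable coloring $g : [\NN]^2 \to k$ has an infinite homogeneous set which computes no solution to~$f$.
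\end{itemize}
\end{theorem}

The coloring is explicit: it records in which half of the circle a certain sum of random reals falls. Item (3) rests on a property of Ramsey's theorem which may be of independent interest. Given $k$ mutually random sequences, every computable $k$-coloring of pairs has an infinite homogeneous set relative to which one of them is still Kurtz random (Theorem~\ref{thm:kurtz}).

\subsection{The density version}

Call $D \subseteq A^{<\omega}$ \emph{dense} if $\limsup_t |D \cap A^t|/|A|^t > 0$.

\begin{theorem}[Dodos-Kanellopoulos-Tyros~\cite{dkt}]
Every dense set of words contains a Carlson-Simpson tree.
\end{theorem}

We denote this statement by $\DCS$. It extends both $\OVW$ and the density Hales-Jewett theorem. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{almp} proved it in~$\ACA_0$. The weakness proofs for $\OVW$ in~\cite{hp,lp,patey} use partition arguments which let the color of the solution vary, whereas a solution to $\DCS$ has to lie in a prescribed set. We show that $\DCS$ is weak nonetheless. Recall that a function is \emph{$Z$-hyperimmune} if no $Z$-computable function dominates it.

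\begin{theorem}\label{thm:upper}
Let $D \subseteq A^{<\omega}$ be a dense $Z$-computable set, let $C \not\leq_T Z$, and let $p_0, p_1, \dots$ be $Z$-hyperimmune functions. There is a solution $W$ to~$D$ such that:
\begin{itemize}
\item[(1)] $C \not\leq_T Z \oplus W$;
\item[(2)] every $p_i$ is $(Z \oplus W)$-hyperimmune;
\item[(3)] if $Z$ is not of PA degree, then neither is $Z \oplus W$.
\end{itemize}
\end{theorem}

It follows that $\DCS$ implies none of $\ACA_0$, $\RT^2_2$ and $\WKL_0$. The proof uses a notion of forcing whose conditions have a single stem and no reservoir. As a special case, it gives a short proof of the separations of $\OVW$ from $\ACA_0$ and $\RT^2_2$ obtained in~\cite{hp,lp}.

These results do not amount to an exact characterization of~$\OVW$. In particular, Theorem~\ref{thm:lower}(3) concerns one application of Ramsey's theorem, and we do not know whether every $\omega$-model of $\RT^2_2$ satisfies~$\OVW$.

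\subsection{Organization of the paper}

Section~\ref{sect:prelim} collects notation and facts about randomness. The coloring of Theorem~\ref{thm:lower} is defined in Section~\ref{sect:instance}, where we prove the first two items. The third is proved in Section~\ref{sect:ramsey}. Section~\ref{sect:density} contains the proof of Theorem~\ref{thm:upper}, and is independent of Sections~\ref{sect:instance} and~\ref{sect:ramsey}. Section~\ref{sect:consequences} lists the resulting separations and some questions.

\section{Variable words and randomness}\label{sect:prelim}

\subsection{Variable words}

An \emph{ordered variable word} is a finite or infinite concatenation
$$
c\, w_0[x_0]\, w_1[x_1] \cdots,
$$
where $c \in A^{<\omega}$, the $w_i$ are left variable words and the $x_i$ are distinct variables. We write $\preceq$ for the prefix relation. If $\sigma$ is a finite ordered variable word, then $[\sigma] \subseteq A^{|\sigma|}$ is the set of words obtained by substituting a letter for each variable. A \emph{cut} of an ordered variable word is a prefix ending just before the first occurrence of some variable.

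We identify a solution with the corresponding infinite ordered variable word~$W$. Its Carlson-Simpson tree is the union of the sets $[\sigma]$, for $\sigma$ a cut of~$W$. For $P \subseteq A^{<\omega}$ and a word $u$, we let $Pu = \{ vu : v \in P \}$.

\subsection{Randomness}

We use the spaces $q^\NN$ for $q \geq 2$, the space $[0,1)^\NN$, and their finite products. Each carries its uniform measure, always written~$\mu$. \emph{$Z$-random} means Martin-L\"of random relative to~$Z$, and \emph{2-random} means $\emptyset'$-random. These notions are invariant under almost everywhere computable measure isomorphisms. A point is \emph{Kurtz random} relative to~$Z$ if it lies in every $\Sigma^0_1(Z)$ class of measure~1. Every $Z$-random point is Kurtz random relative to~$Z$. We need the following standard facts (see~\cite{dh}).

\begin{itemize}
\item \emph{Van Lambalgen's theorem.} A pair $(R,S)$ is $Z$-random iff $R$ is $Z$-random and $S$ is $(Z \oplus R)$-random.
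\item \emph{Randomness preservation basis theorem}~\cite{dhmn,rs}. If $R$ is $Z$-random, every non-empty $\Pi^0_1(Z)$ class in $2^\NN$ has a member $P$ such that $R$ is $(Z \oplus P)$-random.
\item \emph{Ku\v{c}era's theorems.} Every $\Pi^0_1(Z)$ class of positive measure in $2^\NN$ contains a tail of every $Z$-random set. Every $Z$-random set computes a DNC function relative to~$Z$.
\end{itemize}

We identify an $\omega$-model of $\RCA_0$ with its second-order part, a Turing ideal.

\begin{lemma}[Folklore]\label{lem:ideal}
If $R$ is $Z$-random, there is a countable $\omega$-model $\I$ of $\WKL_0 + \RAN$ containing $Z$ such that $R$ is $Y$-random for every $Y \in \I$.
\end{lemma}
\begin{proof}
Suppose that $R$ is $Y$-random. By the basis theorem, we can join to $Y$ a path through any infinite $Y$-computable binary tree and keep $R$ random. By van Lambalgen's theorem, we can also join to $Y$ any $(Y' \oplus R)$-random set. Iterate these two steps, starting from~$Z$.
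\end{proof}

\section{An instance with no random solution}\label{sect:instance}

Fix a $\Delta^0_2$ Martin-L\"of random point $\alpha = (\alpha_p)_{p \in \NN}$ of $[0,1)^\NN$, and a computable array of rationals $\alpha_{p,t}$ such that $\lim_t \alpha_{p,t} = \alpha_p$. As in~\cite{ms,lmp}, the length of a word serves as a stage of approximation.

\begin{definition}
The coloring $f : 2^{<\omega} \to 2$ gives color $0$ to a word $w$ iff the fractional part of $\sum_{p < |w|} w(p)\, \alpha_{p,|w|}$ is less than $1/2$.
\end{definition}

For a sequence of reals $\beta$ and a finite set $V$, let $\beta(V) = \sum_{p \in V} \beta_p$. We write $\|y\|$ for the distance from $y$ to the nearest integer. Given a solution $W$ to~$f$, let $V_n$ be the set of positions of $x_n$ in~$W$. These sets are finite, non-empty, pairwise disjoint, and computable from~$W$ as a sequence of finite sets.

\begin{lemma}\label{lem:summable}
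For every solution $W$ to $f$, we have $\sum_n \|\alpha(V_n)\| \leq 1/2$.
\end{lemma}
\begin{proof}
Since $\alpha$ is random, $\alpha(V_i)$ is irrational. It is therefore congruent modulo~1 to a unique $\theta_i \in (-1/2, 1/2)$.

Fix $n$, and consider a cut of $W$ of length $t$ containing $x_0, \dots, x_{n-1}$. For $J \subseteq \{0, \dots, n-1\}$, substitute 1 for $x_i$ if $i \in J$, and 0 for all the other variables. The resulting words have the same color. So there is some $b_t \in \mathbb{R}/\mathbb{Z}$ such that all the points
$$
b_t + \sum_{i \in J} \sum_{p \in V_i} \alpha_{p,t}
$$
lie in $[0, 1/2]$ modulo~1. Let $b$ be a cluster point of the $b_t$ as $t \to \infty$. Then for each $J$ there is a real $y_J \in [0,1/2]$ congruent to $b + \sum_{i \in J} \theta_i$.

If $i \notin J$, then $y_{J \cup \{i\}} - y_J$ lies in $[-1/2, 1/2]$ and is congruent to~$\theta_i$, so it equals~$\theta_i$. Let $J^+$ and $J^-$ be the sets of $i < n$ for which $\theta_i$ is positive and negative, respectively. Then $\sum_{i<n} |\theta_i| = y_{J^+} - y_{J^-} \leq 1/2$.
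\end{proof}

Thus, although $f$ has two colors, its solutions give information on $\alpha$ with unbounded precision. We use this to constrain any finite number of independent random sequences at once.

Fix $k \geq 1$. Let $q_0, \dots, q_{k-1}$ be distinct primes and let $Q$ be their product. Define $\gamma \in Q^\NN$, $\beta \in [0,1)^\NN$ and $R_j \in q_j^\NN$ by
$$
\gamma_p = \lfloor Q \alpha_p \rfloor, \qquad \beta_p = Q\alpha_p - \gamma_p, \qquad R_j(p) = \gamma_p \bmod q_j.
$$
We call $(\beta, R_0, \dots, R_{k-1})$ the \emph{$k$-decomposition} of~$\alpha$.

\begin{lemma}\label{lem:decomposition}
Let $(\beta, R_0, \dots, R_{k-1})$ be the $k$-decomposition of $\alpha$.
\begin{itemize}
\item[(a)] If $\alpha$ is $Z$-random, then $(R_0, \dots, R_{k-1})$ is $(Z \oplus \beta)$-random.
\item[(b)] If $W$ is a solution to $f$, then no $R_j$ is Kurtz random relative to $W \oplus \beta$.
\end{itemize}
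\end{lemma}
\begin{proof}
(a) By the Chinese remainder theorem, the decomposition is an almost everywhere computable measure isomorphism with computable inverse. Apply van Lambalgen's theorem.

(b) By Lemma~\ref{lem:summable}, there is some $n_0$ such that $\|\alpha(V_n)\| < 1/(4Q)$ for all $n \geq n_0$. For such~$n$, the real $\gamma(V_n) + \beta(V_n) = Q\,\alpha(V_n)$ is within $1/4$ of a multiple of~$Q$. Hence $\beta(V_n)$ is within $1/4$ of an integer~$r_n$, and $Q$ divides $\gamma(V_n) + r_n$. The sequence $(r_n)_{n \geq n_0}$ is computable from $W \oplus \beta$. So $R_j$ belongs to the $\Pi^0_1(W \oplus \beta)$ class
$$
\Big\{ a \in q_j^\NN : \forall n \geq n_0 \ \sum_{p \in V_n} a(p) \equiv -r_n \pmod{q_j} \Big\}.
$$
This class is defined by infinitely many independent events of probability $1/q_j$, so it is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1) and (2)]
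By Lemma~\ref{lem:decomposition} with $k = 1$, if $\alpha$ is $Z$-random then $Z$ computes no solution to~$f$. A 2-random set $Z$ is $\alpha$-random, because $\alpha \leq_T \emptyset'$. By van Lambalgen's theorem, $\alpha$ is then $Z$-random. This proves~(1). For~(2), apply Lemma~\ref{lem:ideal} with $R = \alpha$ and $Z = \emptyset$.
\end{proof}

\section{Ramsey's theorem for pairs}\label{sect:ramsey}

In view of Lemma~\ref{lem:decomposition}, we look for homogeneous sets which keep one of the $R_j$ Kurtz random. The main step is a product theorem for classes of measure~1.

\subsection{Full operators}

In this subsection, $\I$ is an $\omega$-model of $\WKL_0 + \RAN$ and $X \in \I$ is an infinite set. \emph{Effective} means effective relative to some member of~$\I$. The letters $\Omega$ and $\Omega'$ denote finite products of spaces~$q^\NN$.

\begin{definition}
An \emph{operator} into $\Omega$ is a map $U$ from the subsets of $X$ to the open subsets of $\Omega$ such that
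\begin{itemize}
\item $U(Y) = \bigcup \{ U(E) : E \subseteq Y \text{ finite} \}$ for every $Y \subseteq X$;
\item the classes $U(E)$, for $E$ finite, are uniformly effectively open.
\end{itemize}
It is \emph{full} if $\mu(U(Y)) = 1$ for every infinite $Y \subseteq X$ belonging to~$\I$.
\end{definition}

Operators are monotone. If $U$ and $V$ are operators into $\Omega$ and $\Omega'$, let
$$
(U \otimes V)(Y) = \{ (a,b) : \text{whenever } Y = Y_0 \sqcup Y_1,\ a \in U(Y_0) \text{ or } b \in V(Y_1) \}.
$$
By compactness of the space of partitions of~$Y$, this is an operator into $\Omega \times \Omega'$.

\begin{proposition}\label{prop:product}
If $U$ and $V$ are full, then so is $U \otimes V$.
\end{proposition}

The proof follows the pattern of Seetapun's argument~\cite{ss}, with finite blocks for one side and transversals of these blocks for the other. The difficulty is that the transversal selected by a partition may depend on~$a$. To overcome it, we use weighted blocks in which every subset of non-negligible weight is adequate for~$V$.

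\begin{lemma}\label{lem:blocks}
Let $V$ be a full operator, let $\delta, \eta > 0$ be rationals and let $s \in \NN$. There is a finite set $I \subseteq X$ with $\min I > s$, and a rational probability measure $\lambda$ on~$I$, such that $\mu(V(S)) > 1 - \eta$ for every $S \subseteq I$ with $\lambda(S) \geq \delta$.
\end{lemma}
\begin{proof}
Let $X^* = X \setminus [0,s]$. Call $S \subseteq X^*$ \emph{free} if $\mu(V(S)) \leq 1 - \eta$. A set is free iff its finite subsets are, so the free sets form an effectively closed class~$\mathcal{F}$.

Suppose that the lemma fails, and let $I \subseteq X^*$ be finite and non-empty. Every rational probability measure on $I$ gives weight at least $\delta$ to some free set. By continuity, so does every probability measure on~$I$. The minimax theorem then provides a random free subset of $I$ which contains each element of $I$ with probability at least~$\delta$.

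Consider the Borel probability measures $m$ on the power set of $X^*$ such that
$$
m(\mathcal{F}) = 1 \quad \text{and} \quad m(\{ S : x \in S \}) \geq \delta \text{ for all } x \in X^*.
$$
Coded by their values on cylinders, they form an effectively closed subset of $[0,1]^\NN$. It is non-empty, by the previous paragraph and compactness. Since $\I \models \WKL_0$, one such measure $m$ is computable from some $Y \in \I$. We may assume that $X \leq_T Y$ and that $\mathcal{F}$ is $\Pi^0_1(Y)$.

By Fatou's lemma, the infinite sets have $m$-measure at least~$\delta$. Let $\Gamma$ be a $Y$-computable functional, defined almost everywhere on $2^\NN$, which maps $\mu$ to~$m$. The class
$$
\{ R \in 2^\NN : \Gamma(R) \text{ is total, infinite and free} \}
$$
is $\Pi^0_2(Y)$ and has positive measure, so it contains a $\Pi^0_1(Y')$ class of positive measure. Since $\I \models \RAN$, Ku\v{c}era's theorem gives a member of this class in~$\I$. Thus $\I$ contains an infinite free set, contradicting the fullness of~$V$.
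\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
The hypothesis remains true if $X$ is replaced by an infinite subset in~$\I$. It is thus enough to show that $(U \otimes V)(X)$ has measure~1. Fix a rational $\varepsilon \in (0,1)$.

Define finite sets $I_0 < I_1 < \cdots$ and measures $\lambda_0, \lambda_1, \dots$ by applying Lemma~\ref{lem:blocks} at step $n$ with
$$
\delta_n = 2^{-n-2}, \qquad \eta_n = \frac{\varepsilon\, 2^{-n-1}}{|I_0| \cdots |I_{n-1}|}.
$$
The conclusion of the lemma is an effectively enumerable property of $(I, \lambda)$, so the whole sequence can be taken in~$\I$.

We identify a tuple in a product of the $I_n$ with its set of entries. The transversals $T \in \prod_n I_n$ such that $\mu(U(T)) \leq 1 - \varepsilon$ form an effectively compact class. It has no member in $\I$ since $U$ is full, so it is empty. Hence there is some $\ell$ such that $\mu(U(T)) > 1 - \varepsilon$ for all $T \in \prod_{n < \ell} I_n$.

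For $a \in \Omega$, $n \leq \ell$ and $\tau \in \prod_{i<n} I_i$, let $r_a(\tau)$ be the probability that $a \in U(T)$, where $T$ extends $\tau$ by independent entries of laws $\lambda_n, \dots, \lambda_{\ell-1}$. Say that $\tau$ is \emph{$a$-good} if $r_a(\tau) \geq 2^{-n-1}$. The integral of $a \mapsto r_a(\emptyset)$ exceeds $1 - \varepsilon$. So the empty tuple is $a$-good for all $a$ outside a set of measure at most~$2\varepsilon$. Fix such an~$a$.

If $\tau$ is $a$-good and has length $n < \ell$, let $S_\tau$ be the set of all $x \in I_n$ such that $\tau x$ is $a$-good. Then
$$
2^{-n-1} \leq r_a(\tau) = \sum_{x \in I_n} \lambda_n(x)\, r_a(\tau x) \leq \lambda_n(S_\tau) + 2^{-n-2}.
$$
So $\lambda_n(S_\tau) \geq \delta_n$, and therefore $\mu(V(S_\tau)) > 1 - \eta_n$. By the choice of the~$\eta_n$, all $b \in \Omega'$ outside a set of measure at most $\varepsilon$ belong to every~$V(S_\tau)$. Fix such a~$b$.

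We claim that $(a,b) \in (U \otimes V)(X)$. Let $X = X_0 \sqcup X_1$, and suppose that $b \notin V(X_1)$. Then no $S_\tau$ is included in~$X_1$, so each of them meets~$X_0$. Starting from the empty tuple, we can thus build an $a$-good tuple $T \subseteq X_0$ of length~$\ell$. Since $r_a(T) > 0$, we have $a \in U(T) \subseteq U(X_0)$. This proves the claim.

By Fubini's theorem, $(U \otimes V)(X)$ has measure at least $1 - 3\varepsilon$.
\end{proof}

\subsection{Preservation of Kurtz randomness}

\begin{theorem}\label{thm:kurtz}
Let $(R_0, \dots, R_{k-1}) \in \prod_{j<k} q_j^\NN$ be $Z$-random, and let $g : [\NN]^2 \to k$ be $Z$-computable. There is an infinite $g$-homogeneous set $H$ and some $j < k$ such that $R_j$ is Kurtz random relative to $Z \oplus H$.
\end{theorem}
\begin{proof}
Let $\I$ be given by Lemma~\ref{lem:ideal} for $Z$ and the tuple $(R_0, \dots, R_{k-1})$. Choose an infinite $X^0 \in \I$ on which $g$ takes as few colors as possible, and let $J$ be the set of these colors.

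We use the usual Mathias forcing with one stem for each color. A \emph{condition} is a pair $((F_j)_{j \in J}, X)$ such that $X \in \I$ is an infinite subset of~$X^0$, and for each $j \in J$, $F_j$ is a finite set below $\min X$ and $F_j \cup \{y\}$ is homogeneous for color~$j$ for all $y \in X$. An extension shrinks $X$ and adds elements of $X$ to the stems. A decreasing sequence of conditions yields sets $G_j$, homogeneous for color~$j$.

Every stem can be lengthened. Indeed, suppose that for each $x \in X$ there were only finitely many $y \in X$ with $g(x,y) = j$. A greedy search would then give an infinite subset of $X$ in $\I$ omitting color~$j$, against the choice of~$X^0$. So we can make every $G_j$ infinite.

Let $O_{j,e}^{G}$ be the $e$th $\Sigma^0_1(Z \oplus G)$ subset of $q_j^\NN$. For a finite set~$F$, let $O_{j,e}^F$ be the part enumerated with queries to $F$ not exceeding $\max F$. For each tuple of indices $(e_j)_{j \in J}$, we want to ensure that
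\begin{equation}\label{eq:req}
\text{for some } j \in J, \quad R_j \in O_{j,e_j}^{G_j} \ \text{ or } \ \mu(O_{j,e_j}^{G_j}) < 1.
\end{equation}
This is sufficient: if no $R_j$ were Kurtz random relative to $Z \oplus G_j$, the indices witnessing it would violate~(\ref{eq:req}).

Fix a tuple of indices and a condition $((F_j)_{j \in J}, X)$. For $Y \subseteq X$, let
$$
U_j(Y) = \bigcup \{ O_{j,e_j}^{F_j \cup E} : E \subseteq Y \text{ is finite and homogeneous for color } j \}.
$$
Each $U_j$ is an operator.

\emph{Case 1: some $U_j$ is not full.} Let $Y \in \I$ be an infinite subset of $X$ with $\mu(U_j(Y)) < 1$, and replace $X$ by~$Y$. This ensures that $O_{j,e_j}^{G_j} \subseteq U_j(Y)$, so (\ref{eq:req}) holds.

\emph{Case 2: all the $U_j$ are full.} By repeated use of Proposition~\ref{prop:product}, their product $U$ is full. The class $U(X)$ has measure 1 and is effectively open in a member of~$\I$, so it contains $(R_j)_{j \in J}$. Hence there is a finite $K \subseteq X$ such that, for every partition $K = \bigsqcup_{j \in J} K_j$, some $j$ satisfies $R_j \in U_j(K_j)$.

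By the pigeonhole principle, there is an infinite $Y \subseteq X$ in $\I$, above~$K$, such that for each $x \in K$ the color $g(x,y)$ is the same for all $y \in Y$. Partition $K$ according to this color. We obtain some $j$ and some $E \subseteq K_j$, homogeneous for color~$j$, such that $R_j \in O_{j,e_j}^{F_j \cup E}$. Replacing $F_j$ by $F_j \cup E$ and $X$ by $Y$ gives an extension which ensures~(\ref{eq:req}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(3)]
Let $g : [\NN]^2 \to k$ be computable, and consider the $k$-decomposition $(\beta, R_0, \dots, R_{k-1})$ of~$\alpha$. By Lemma~\ref{lem:decomposition}(a), Theorem~\ref{thm:kurtz} applies with $Z = \beta$. It gives an infinite homogeneous set $H$ such that some $R_j$ is Kurtz random relative to $\beta \oplus H$. By Lemma~\ref{lem:decomposition}(b), $H$ computes no solution to~$f$.
\end{proof}

\section{Density Carlson-Simpson theorem}\label{sect:density}

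Throughout this section, $D \subseteq A^{<\omega}$ is a dense $Z$-computable set. The only Ramsey-theoretic ingredient is the one-dimensional case of the finite version of~$\DCS$.

\begin{theorem}[Dodos-Kanellopoulos-Tyros~\cite{dkt}]\label{thm:finite}
For every $\delta > 0$ there is an integer $N(A,\delta)$ with the following property. If $E \subseteq A^{<\omega}$ satisfies $|E \cap A^n| \geq \delta |A|^n$ for at least $N(A,\delta)$ values of~$n$, then there are a word $c$ and a left variable word $w$ such that $c \in E$ and $c\,w[a] \in E$ for all $a \in A$.
\end{theorem}

\subsection{Systems}

We describe the possible continuations of a finite variable word by a limit object, in the spirit of the correspondence principle of Furstenberg and Katznelson~\cite{fk}. A \emph{configuration of length $N$} is a non-empty subset of~$A^N$. A \emph{random subset} of $A^t$ is a random variable with values in the power set of~$A^t$. Given a random subset $B$ of $A^t$ and a configuration $P$ of length $N \leq t$, let
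$$
h_B(P) = \Pr[\, Pu \subseteq B \,],
$$
where $u$ is uniform in $A^{t-N}$ and independent of~$B$.

\begin{definition}
A \emph{system} is a function $h$ from configurations to $[0,1]$ such that for every~$t$, there is a random subset $B$ of $A^t$ for which $h$ and $h_B$ agree on all configurations of length at most~$t$. We then say that $B$ \emph{represents} $h$ at level~$t$. Systems are ordered pointwise.
\end{definition}

\begin{lemma}\label{lem:compact}
Let $B_t$ be a random subset of $A^t$, for each $t$ in an infinite set. Then some subsequence of the $h_{B_t}$ converges pointwise to a system.
\end{lemma}
\begin{proof}
There are countably many configurations, so some subsequence converges pointwise, say to~$h$. Fix $s$. For $t \geq s$ and $u$ uniform in $A^{t-s}$, the random set $\{ v \in A^s : vu \in B_t \}$ gives the same values as $B_t$ on configurations of length at most~$s$. Any cluster point of the laws of these random sets, along the subsequence, represents $h$ at level~$s$.
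\end{proof}

Apply this lemma to the sets $D \cap A^t$, along levels where their density is bounded away from~0. We obtain an infinite set $L$ and a system
$$
d = \lim_{t \in L} h_{D \cap A^t}
$$
such that $d(\{\epsilon\}) > 0$, where $\epsilon$ is the empty word. We keep $L$ and $d$ fixed.

For every system $h$, the value $h(P)$ is the average of $h(Pa)$ over $a \in A$. Thus the functions $\xi \mapsto h(P\,(\xi \uh n))$ form a bounded martingale on~$A^\NN$. It converges almost everywhere and in $L^1$ to a function $h^P$, whose integral is~$h(P)$.

\begin{lemma}\label{lem:meet}
For all systems $h_0, h_1, h_2$, there is a system $h$ below each of them such that $h(P) = \int h_0^P h_1^P h_2^P \, d\mu$ for every configuration~$P$.
\end{lemma}
\begin{proof}
Let $B_t$ be the intersection of three independent random sets representing $h_0$, $h_1$ and $h_2$ at level~$t$. Let $P$ have length $N \leq t$. Then $h_{B_t}(P) \leq h_i(P)$ for each~$i$, and $h_{B_t}(P)$ is the average of $h_0(Pu)h_1(Pu)h_2(Pu)$ over $u \in A^{t-N}$. Conclude by Lemma~\ref{lem:compact} and dominated convergence.
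\end{proof}

The next lemma will be used to add a variable.

\begin{lemma}\label{lem:variable}
Let $h \leq d$ be a system and let $h(P) > 0$. There are a word $c$ and a left variable word $w$ such that $Pc \subseteq D$ and $h\big(\bigcup_{a \in A} Pc\,w[a]\big) > 0$.
\end{lemma}
\begin{proof}
Let $N$ be the length of $P$. Write $H_n(\xi) = h(P\,(\xi \uh n))$, and let $\kappa = \int (h^P)^2 \, d\mu$, which is positive. Let
$$
S_n = \{ z \in A^n : Pz \subseteq D \}, \qquad s_n = |A|^{-n} \sum_{z \in S_n} h(Pz).
$$
We first show that $\limsup_n s_n \geq \kappa$. For $m \leq n$, replacing $h(Pz)$ by $h(P\,(z \uh m))$ gives
$$
s_n \geq |A|^{-m} \sum_{y \in A^m} h(Py)\, h_{D \cap A^{N+n}}(Py) - \int |H_n - H_m| \, d\mu.
$$
Let $N+n$ tend to infinity within~$L$. Since $d \geq h$, we get
$$
\limsup_n s_n \geq \int H_m^2 \, d\mu - \int |h^P - H_m| \, d\mu.
$$
The right-hand side tends to $\kappa$ as $m \to \infty$.

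Choose $M$ with $M\kappa/4 \geq N(A, \kappa/4)$, and levels $n_1 < \dots < n_M$ such that $s_{n_i} \geq \kappa/2$. Let $B$ represent $h$ at level $N + n_M$, and let $u_i$ be uniform in $A^{n_M - n_i}$ and independent of~$B$. Put
$$
E_i = \{ z \in S_{n_i} : Pzu_i \subseteq B \}.
$$
The expected density of $E_i$ in $A^{n_i}$ is $s_{n_i}$. Hence there is a value of $(B, u_1, \dots, u_M)$, taken with positive probability, for which the average density of the $E_i$ is at least $\kappa/2$. For this value, at least $M\kappa/4$ of the $E_i$ have density at least $\kappa/4$.

Apply Theorem~\ref{thm:finite} to $\bigcup_i E_i$, to obtain $c$ and $w$. Since $c$ lies in some $S_{n_i}$, we have $Pc \subseteq D$. The words $c\,w[a]$ have the same length, so they all lie in the same~$E_j$. Let $P^* = \bigcup_a Pc\,w[a]$. The event $P^*u_j \subseteq B$ has positive probability, and this probability is~$h(P^*)$.
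\end{proof}

\subsection{Notion of forcing}

A finite ordered variable word is \emph{valid} if $[\rho] \subseteq D$ for each of its cuts~$\rho$. This property is $Z$-computable. We write $h(\sigma)$ for $h([\sigma])$.

\begin{definition}
A \emph{condition} is a pair $(\sigma, h)$, where $\sigma$ is a valid word and $h \leq d$ is a system such that $h(\sigma) > 0$. A condition $(\tau, h')$ \emph{extends} $(\sigma, h)$ if $\sigma \preceq \tau$ and $h' \leq h$.
\end{definition}

No effectivity is required of~$h$. The pair $(\epsilon, d)$ is a condition. By Lemma~\ref{lem:variable} with $P = [\sigma]$, every condition $(\sigma, h)$ has an extension $(\sigma\, c\, w[x_n], h)$ with one more variable. So the stems of a sufficiently generic decreasing sequence of conditions converge to a solution $W$ to~$D$.

\begin{definition}
Let $\delta > 0$ be rational. A system $h$ is \emph{$\delta$-regular above $\sigma$} if for every~$n$, we have $h(\sigma u) \geq \delta$ for at least three quarters of the words $u \in A^n$. A condition $(\sigma,h)$ is \emph{$\delta$-regular} if $h$ is $\delta$-regular above~$\sigma$.
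\end{definition}

\begin{lemma}\label{lem:regular}
Every condition $(\sigma, h)$ has an extension which is $\delta$-regular for some~$\delta$.
\end{lemma}
\begin{proof}
The function $h^{[\sigma]}$ has positive integral. So there are $\delta$ and $n_0$ such that
$$
\{ \xi \in A^\NN : h(\sigma\,(\xi \uh n)) \geq \delta \text{ for all } n \geq n_0 \}
$$
has positive measure. By the Lebesgue density theorem, this class has relative measure at least $3/4$ above some word $z$ of length at least~$n_0$. Then $(\sigma z, h)$ is a $\delta$-regular condition.
\end{proof}

We now define a forcing question, in the sense of~\cite{lp}. Let $\varphi$ be a $Z$-computable property of finite ordered variable words which is preserved by extension. Say that $(\sigma, h)$ \emph{forces $\neg\varphi$} if $h(\tau) = 0$ for every valid $\tau \succeq \sigma$ satisfying~$\varphi$. In that case, no extension of $(\sigma,h)$ has a stem satisfying~$\varphi$, so no prefix of $W$ satisfies~$\varphi$.

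\begin{definition}
We write $\sigma \qv_\delta \varphi$ if there is some $t \geq |\sigma|$, called a \emph{witness}, such that no random subset $B$ of $A^t$ has both of the following properties:
\begin{itemize}
\item[(i)] for every $n \leq t - |\sigma|$, $h_B(\sigma u) \geq \delta$ for at least three quarters of the $u \in A^n$;
\item[(ii)] $h_B(\tau) = 0$ for every valid $\tau \succeq \sigma$ of length at most $t$ satisfying $\varphi$.
\end{itemize}
\end{definition}

For a given $t$, the conjunction of (i) and (ii) is a finite disjunction of finite systems of rational linear inequalities in the law of~$B$. Its solvability is decidable from~$Z$. So the relation $\sigma \qv_\delta \varphi$ is $\Sigma^0_1(Z)$, uniformly in~$\varphi$.

\begin{lemma}\label{lem:question}
Let $(\sigma, h)$ be a $\delta$-regular condition.
\begin{itemize}
\item[(a)] If $\sigma \qv_\delta \varphi$ with witness $t$, there is an extension $(\tau, h)$ such that $|\tau| \leq t$ and $\varphi(\tau)$ holds.
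\item[(b)] If both $\sigma \qv_\delta \varphi_0$ and $\sigma \qv_\delta \varphi_1$ fail, there is an extension forcing both $\neg\varphi_0$ and $\neg\varphi_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A random set representing $h$ at level $t$ satisfies~(i), so it violates~(ii).

(b) Fix $i < 2$. For every $t \geq |\sigma|$, some random subset of $A^t$ satisfies (i) and (ii) for~$\varphi_i$. These are closed conditions. So Lemma~\ref{lem:compact} gives a system $h_i$, $\delta$-regular above~$\sigma$, which vanishes on every valid $\tau \succeq \sigma$ satisfying~$\varphi_i$.

Let $h_2 = h$. By regularity and Fatou's lemma, each of the three functions $h_i^{[\sigma]}$ is at least $\delta$ on a set of measure at least~$3/4$. The integral of their product is therefore at least $\delta^3/4$. Lemma~\ref{lem:meet} gives a system $h'$ below $h_0$, $h_1$ and $h$ such that $h'(\sigma) > 0$. Then $(\sigma, h')$ is the required extension.
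\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to show that each of the countably many requirements can be ensured by extending an arbitrary condition $(\sigma,h)$. By Lemma~\ref{lem:regular}, we may assume that this condition is $\delta$-regular. Fix a Turing functional~$\Phi$. A computation with oracle $Z \oplus \tau$ is run for at most $|\tau|$ steps.

For (1) and (3), let $\varphi_{n,i}(\tau)$ be the property $\Phi^{Z \oplus \tau}(n){\downarrow} = i$, where $i < 2$. Suppose that for some~$n$, the forcing question fails for both $\varphi_{n,0}$ and $\varphi_{n,1}$. Then Lemma~\ref{lem:question}(b) gives an extension ensuring that $\Phi^{Z \oplus W}$ is not a total $\{0,1\}$-valued function.

Otherwise, a search gives a $Z$-computable function $v : \NN \to 2$ such that $\sigma \qv_\delta \varphi_{n,v(n)}$ for all~$n$. By Lemma~\ref{lem:question}(a), we can ensure that $\Phi^{Z \oplus W}(n) = v(n)$ for any one $n$ of our choice. For~(1), choose $n$ such that $v(n) \neq C(n)$. For~(3), if $Z$ is not of PA degree then $v$ is not DNC, and we choose $n$ such that the $n$th partial computable function takes the value $v(n)$ at~$n$. In this way, $Z \oplus W$ computes no $\{0,1\}$-valued DNC function.

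For (2), fix $i$, and let $\varphi_n(\tau)$ be the property $\Phi^{Z \oplus \tau}(n){\downarrow}$. If the forcing question fails for some~$\varphi_n$, then Lemma~\ref{lem:question}(b) lets us make $\Phi^{Z \oplus W}$ partial. Otherwise, $Z$ computes a witness $t_n$ for each~$n$. It then computes the largest value $b(n)$ of $\Phi^{Z \oplus \tau}(n)$ among the finitely many $\tau$ of length at most~$t_n$. Since $p_i$ is $Z$-hyperimmune, $b(n) < p_i(n)$ for arbitrarily large~$n$. For any such~$n$, Lemma~\ref{lem:question}(a) gives an extension ensuring that $\Phi^{Z \oplus W}(n) < p_i(n)$.
\end{proof}

\section{Consequences and open questions}\label{sect:consequences}

We begin with the coloring version.

\begin{corollary}
$\WKL_0 + \RAN + \DNC$ does not imply $\OVW$, even for two letters and two colors. Moreover, neither of $\OVW$ and $\RT^2$ is computably reducible to the other.
\end{corollary}
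\begin{proof}
By Ku\v{c}era's theorem, the model of Theorem~\ref{thm:lower}(2) satisfies $\DNC$. By Theorem~\ref{thm:lower}(3), $\OVW$ is not computably reducible to~$\RT^2$. The converse non-reduction is due to Liu and Patey~\cite{lp}, and also follows from Corollary~\ref{cor:dcs} below.
\end{proof}

To locate the density version, we need one more observation.

\begin{proposition}\label{prop:dcs-random}
Every $\omega$-model of $\RCA_0 + \DCS$ satisfies $\OVW$ and $\RAN$.
\end{proposition}
\begin{proof}
Every finite coloring has a dense color class, which gives $\OVW$.

Fix a set $Z$ in the model. There is a $Z'$-computable sequence of binary words $\rho_0, \rho_1, \dots$ generating an open class of measure at most $1/2$ which contains every set that is not $Z'$-random. Let $\rho_{i,t}$ be a $Z$-computable approximation of this sequence. For each~$t$, take the largest $n \leq t$ such that $\rho_{0,t}, \dots, \rho_{n-1,t}$ have length at most $t$ and generate a class of measure at most~$1/2$. Let $D \cap 2^t$ consist of the words extending none of them.

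The set $D$ is dense and $Z$-computable, and each $\rho_i$ has only finitely many extensions in~$D$. Substitute 0 for every variable in a solution to~$D$. The resulting sequence has infinitely many prefixes in~$D$, so it extends no~$\rho_i$. It is therefore $Z'$-random.
\end{proof}

\begin{corollary}\label{cor:dcs}
Each of the following separations over $\RCA_0$ is witnessed by an $\omega$-model.
\begin{itemize}
\item[(1)] $\WKL_0 + \DCS$ implies neither $\RT^2_2$ nor $\ACA_0$.
\item[(2)] $\DCS$ does not imply $\WKL_0$.
\item[(3)] Neither $\RT^2$ nor $\WKL_0 + \RAN$ implies $\DCS$.
\end{itemize}
\end{corollary}
\begin{proof}
(1) Let $S$ be a $\Delta^0_2$ set such that the principal functions of $S$ and of its complement are hyperimmune. Alternate Theorem~\ref{thm:upper}(2) with the hyperimmune-free basis theorem~\cite{js}. This yields an $\omega$-model of $\WKL_0 + \DCS$ in which neither function is dominated. The model contains no infinite subset of $S$ or of its complement. So a computable approximation of~$S$, seen as a coloring of pairs, has no infinite homogeneous set in it. Thus $\RT^2_2$ fails, and so does~$\ACA_0$.

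(2) Iterating Theorem~\ref{thm:upper}(3) gives an $\omega$-model of $\DCS$ with no set of PA degree.

(3) Liu~\cite{liu} constructed an $\omega$-model of $\RT^2_2$, hence of $\RT^2$, with no Martin-L\"of random set. By Proposition~\ref{prop:dcs-random}, $\DCS$ fails in this model, and also in the model of Theorem~\ref{thm:lower}(2).
\end{proof}

Theorem~\ref{thm:kurtz} assumes Martin-L\"of randomness and only retains Kurtz randomness, so it cannot be iterated as it stands. This leaves the following question open.

\begin{question}
Does every $\omega$-model of $\RCA_0 + \RT^2_2$ satisfy $\OVW$? What about $\WKL_0 + \RT^2_2$?
\end{question}

The proof of Lemma~\ref{lem:summable} uses the fact that each variable has finitely many occurrences. In the unordered Variable Word theorem~\cite{ms}, later occurrences of a variable may cancel the contribution of earlier ones.

\begin{question}
Does almost every oracle compute a solution to each computable instance of the unordered Variable Word theorem?
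\end{question}

By Theorem~\ref{thm:lower}(1), a positive answer would distinguish the ordered and unordered versions. Finally, Section~\ref{sect:density} relies on martingale convergence and on the Lebesgue density theorem for non-effective objects, and it yields no conservation result.

\begin{question}
Is $\RCA_0 + \BSig_2 + \DCS$ a $\Pi^1_1$-conservative extension of $\RCA_0 + \BSig_2$?
\end{question}

\end{document}
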